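# A coarse grid theorem for excluded series-parallel graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that excluding a series-parallel graph as a fat minor forces a finite graph to be quasi-isometric to a graph of bounded tree-width. This settles the coarse grid conjecture of Georgakopoulos and Papasoglu, which is false in general, for all excluded graphs of tree-width at most two. The same argument proves the coarse Menger conjecture for all finite graphs that exclude a fixed series-parallel graph as a fat minor.

## 1. Introduction

### 1.1. Fat minors and tree-width

Coarse graph theory [13] asks which theorems about graph minors survive when disjointness is replaced by large distance, and vertices by balls. Minors then become *fat minors*, and graphs are compared up to *quasi-isometry* (see Section 2). Georgakopoulos and Papasoglu proposed the following version of the grid theorem of Robertson and Seymour [21].

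**Conjecture 1** ([13]). *For every planar graph $H$ and every $K$ there are $t$ and $q$ such that every graph with no $K$-fat $H$ minor is $q$-quasi-isometric to a graph of tree-width at most $t$.*

Albrechtsen and Davies [4] disproved this for the $(154\times154)$-grid, which leaves the problem of determining the graphs $H$ for which it holds. It is known, with sharper conclusions, for $K_3$ (see [13]), for $K_4$ [8], for $K_{2,t}$ [5], for forests [18] and for disjoint unions of cycles [3].

Proofs of the grid theorem rely on Menger's theorem, whose coarse version was conjectured in [7] and [13].

**Conjecture 2** ([7, 13]). *For all $k$ and $d$ there is $R$ such that, for any vertex sets $S,T$ in a graph, either there are $k$ $S$–$T$ paths at pairwise distance at least $d$, or some $k-1$ balls of radius $R$ meet all $S$–$T$ paths.*

This is true for $k=2$ [7, 13]. Nguyen, Scott and Seymour showed that it fails for $k\ge3$ [16], even if more balls are allowed [19]. It holds in hyperbolic graphs [2], and with more balls in graphs of bounded genus [9] or with an excluded minor [15]. Divoux, Nguyen, Scott and Seymour [12] proved it for graphs with no $H$ minor, whenever $H$ has a plane drawing in which every face shares a vertex with the outer face.

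### 1.2. Our results

All graphs in this paper are finite. A graph is *series-parallel* if it has no $K_4$ minor or, equivalently, has tree-width at most two. Our main result is that Conjecture 1 holds for all these graphs, with $t$ independent of $K$.

**Theorem 3.** *For every series-parallel graph $H$ there are an integer $t$ and a function $f$ such that every graph with no $K$-fat $H$ minor is $f(K)$-quasi-isometric to a graph of tree-width at most $t$.*

Apart from $K_4$, every graph for which we listed a positive result on Conjecture 1 is series-parallel. The same hypothesis also restores Conjecture 2, with the exact number of balls.

**Theorem 4.** *For every series-parallel graph $H$ and all $K,k,d$ there is $R$ with the following property. If $G$ has no $K$-fat $H$ minor and $S,T\subseteq V(G)$, then either $G$ has $k$ $S$–$T$ paths at pairwise distance at least $d$, or some $k-1$ balls of radius $R$ meet all $S$–$T$ paths.*

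Thus counterexamples to Conjecture 2 must contain every series-parallel graph with every fatness. In contrast to [12], we exclude $H$ only as a fat minor, and we allow graphs $H$ in which every drawing has many nested disjoint cycles. On the other hand, [12] covers some graphs $H$, such as $K_4$, that are not series-parallel.

Both theorems follow from the next one. It says that a single fat minor realises all the coarse connectivities within a bounded set of vertices. Here $\kappa_Q(A,A')$ is the maximum number of disjoint $A$–$A'$ paths in $Q$.

**Theorem 5.** *For every series-parallel graph $H$ and all $K,N$ there is $R$ with the following property. Let $G$ have no $K$-fat $H$ minor, and let $X$ be a set of at most $N$ vertices at pairwise distance at least $R$. Then $G$ has a $K$-fat model, rooted at $X$, of a graph $Q$ such that any two sets $A,A'\subseteq X$ are separated in $G$ by $\kappa_Q(A,A')$ balls of radius $R$.*

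### 1.3. An application

Some planar graphs fail the coarse Erdős–Pósa property [4], while cycles have it [3]. We obtain its weak form, in the terminology of [3], for all connected series-parallel graphs.

**Corollary 1.1.** *For every connected series-parallel graph $H$ there are functions $f,g$ such that every graph either has a $K$-fat model of $k$ disjoint copies of $H$, or has $f(k)$ balls of radius $g(k,K)$ that meet every $K$-fat model of $H$.*

*Proof.* Suppose the first outcome fails. By Theorem 3′ in Section 4, there is a tree-decomposition whose bags are each covered by $f'(k)$ balls of radius $g'(k,K)$. The ball of radius $K$ around a $K$-fat model of $H$ is connected, so the bags meeting it form a subtree. No $k$ of these subtrees are disjoint, so some $k-1$ nodes meet all of them. Take the balls covering their bags and increase the radius by $K$. ∎

### 1.4. An open problem

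The fat minor conjecture [13] asks for a quasi-isometry to a graph with no $H$ minor. It is false in general [10], even for $H=K_{2,2,2}$ [6]. We do not decide whether it holds for every series-parallel $H$. By Theorem 3, any counterexample would be quasi-isometric to a graph of bounded tree-width.

### 1.5. How this paper is organised

Section 2 collects definitions and the results we quote. Section 3 turns separators into tree-decompositions. In Section 4 we deduce Theorems 3 and 4 from Theorem 5, which we prove in Section 5.

## 2. Preliminaries

### 2.1. Distance, balls and quasi-isometries

We write $d_G$, or just $d$, for distance in $G$, and $B(Y,r)$ for the set of vertices at distance at most $r$ from $Y$. Two sets are *$K$-far* if their distance is at least $K$. A *geodesic* is a shortest path between its ends. A set *separates* $A$ from $A'$ if it meets every $A$–$A'$ path. By ‘$k$ balls’ we mean at most $k$ balls, each centred at a vertex.

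A *$q$-quasi-isometry* from $G$ to $G'$ is a map $\varphi\colon V(G)\to V(G')$ such that
$$q^{-1}d_G(u,v)-q\le d_{G'}(\varphi(u),\varphi(v))\le q\,d_G(u,v)+q$$
for all $u,v$, and every vertex of $G'$ is within distance $q$ of the image.

### 2.2. Fat minors

Let $K\ge1$, and let $Q$ be a graph, possibly with loops and parallel edges. A *$K$-fat model* of $Q$ in $G$ is a family of non-empty connected sets $V_z\subseteq V(G)$, for $z\in V(Q)\cup E(Q)$, such that $V_q$ meets $V_e$ whenever $q$ is an end of $e$, and any other two of the sets are $K$-far. The sets $V_q$ with $q\in V(Q)$ are the *branch sets*. If such a model exists, then $Q$ is a *$K$-fat minor* of $G$. Shrinking each $V_e$ to a path gives the usual definition.

The model is *rooted at* $X\subseteq V(G)$ if $X\subseteq V(Q)$ and $x\in V_x$ for all $x\in X$. We then regard $\kappa_Q$ as a function on pairs of subsets of $X$. The *size* of $Q$ is $|V(Q)|+|E(Q)|$.

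Minors of $K$-fat minors are $K$-fat minors. If $G'$ is a *contraction* of $G$, that is, arises from $G$ by contracting edges, then the preimage of a $K$-fat model in $G'$ is a $K$-fat model in $G$.

### 2.3. Series-parallel graphs and tree-width

The *diamond graph* $\Diamond_h$ has two terminals, its source and its sink. The graph $\Diamond_0$ is an edge. To obtain $\Diamond_h$, compose two copies of $\Diamond_{h-1}$ in series, and then two copies of the result in parallel. Every series-parallel graph is a subgraph of a graph built from edges by series and parallel compositions, so it is a minor of some $\Diamond_h$.

**Theorem 2.1** ([21]). *For every planar graph $H$ there is $k$ such that every graph with no $H$ minor has tree-width less than $k$.*

We use this together with a standard fact. If a graph has tree-width less than $k$ and non-negative vertex weights of total $N$, then it has a separation $(Y_1,Y_2)$ of order at most $k$ in which both $Y_1\setminus Y_2$ and $Y_2\setminus Y_1$ have weight at most $2N/3$.

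**Theorem 2.2** ([14, 17]). *For all $k,r$ there is $q$ such that every graph with a tree-decomposition whose bags are each covered by $k$ balls of radius $r$ is $q$-quasi-isometric to a graph of tree-width at most $2k-1$.*

### 2.4. Augmenting walks

Let $\mathcal P$ be a set of disjoint $A$–$A'$ paths, directed from $A$ to $A'$. A walk from $A\setminus V(\mathcal P)$ to $A'\setminus V(\mathcal P)$ is *augmenting* if it traverses edges of $\mathcal P$ only backwards, and at each visit to a vertex of $\mathcal P$ it arrives or leaves by an edge of $\mathcal P$. Such a walk exists if and only if there are $|\mathcal P|+1$ disjoint $A$–$A'$ paths; see [11, §3.3].

## 3. Preparatory work: From separators to tree-decompositions

The next lemma is a form of [1, Conjecture 1.1] in which only boundedly many vertices have to be balanced. We extend the decomposition into one component at a time, as in the classical argument and in [8, §3]. As in [1], we allow the radii to grow.

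**Lemma 3.1.** *Let $k,R\ge1$ and $N:=3(k+1)(k+2)$. Suppose that for all $x_1,\dots,x_N\in V(G)$ there is a set $S$ of at most $k$ vertices such that each component of $G-B(S,R)$ contains $x_i$ for at most $2N/3$ indices $i$. Then $G$ has a tree-decomposition whose bags are each covered by $N+k+1$ balls of radius $4RN$.*

*Proof.* Call a set *small* if it lies in $\bigcup_{i=1}^N B(x_i,4Ri)$ for some vertices $x_i$. Let $C$ be a connected set whose neighbourhood $N_G(C)$ is small. We show by induction on $|C|$ that $G[C\cup N_G(C)]$ has a decomposition as required, with $N_G(C)$ inside a bag. Applying this to the components of $G$ proves the lemma.

Choose $S$ for the centres $x_i$ that witness the smallness of $N_G(C)$, and add one vertex of $C$ to $S$. Take $N_G(C)\cup(C\cap B(S,R))$ as a bag. It suffices to show that every component $C'$ of $G[C]-B(S,R)$ has a small neighbourhood.

Let $D$ be the component of $G-B(S,R)$ containing $C'$, and let $I:=\{i: x_i\notin D\}$. Then $|I|\ge(k+1)(k+2)$. For $s\in S$ put $\varphi_s(i):=4Ri-d(x_i,s)$. Call $i\in I$ *leading for $s$* if $\varphi_s(i)>\varphi_s(j)-2R$ for all $j\in I$.

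As long as some unsettled $s\in S$ has at most $k+1$ leading indices, delete these from $I$ and declare $s$ *settled*. At the end $|I|\ge k+1$, and every unsettled $s$ has at least $k+2$ leading indices. So we can choose distinct $i_s\in I$, for $s\in S$, such that for unsettled $s$ the index $i_s$ exceeds the smallest leading index.

We claim that the balls $B(x_i,4Ri)$ with $i\notin I$ and the balls $B(s,4Ri_s)$ cover $N_G(C')$. Let $u\in N_G(C')\setminus B(S,R)$. Then $u\in D\cap N_G(C)$, so $d(x_i,u)\le4Ri$ for some $i$, and we may assume that $i\in I$. A geodesic from $x_i$ to $u$ meets some $B(s,R)$, and hence $d(s,u)\le\varphi_s(i)+2R$.

If $s$ is settled, let $j$ have maximised $\varphi_s$ when $s$ was settled. Then $j\notin I$ and $\varphi_s(i)+2R\le\varphi_s(j)$, so $d(x_j,u)\le4Rj$. Otherwise let $j$ be the smallest leading index for $s$. Then $d(s,u)<\varphi_s(j)+4R\le4R(j+1)\le4Ri_s$. ∎

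## 4. Proofs of Theorems 3 and 4

By Theorem 2.2, the following statement implies Theorem 3.

**Theorem 3′.** *For every series-parallel graph $H$ there are $t$ and $f$ such that every graph with no $K$-fat $H$ minor has a tree-decomposition whose bags are each covered by $t$ balls of radius $f(K)$.*

*Proof, given Theorem 5.* Take $k$ from Theorem 2.1, $N$ from Lemma 3.1 and $R$ from Theorem 5. We verify the hypothesis of Lemma 3.1 with radius $2R$.

Given $x_1,\dots,x_N$, let $X$ be a maximal pairwise $R$-far set among them. Give each $x_i$ a representative in $X$ at distance less than $R$, and weight each vertex of $X$ by the number of indices it represents. The graph $Q$ from Theorem 5 has no $H$ minor, so it has a separation $(Y_1,Y_2)$ as in Section 2.3. Hence some $B(S,R)$ with $|S|\le k$ separates $X\cap Y_1$ from $X\cap Y_2$ in $G$.

The vertices $x_i$ in one component of $G-B(S,2R)$ have their representatives in one component of $G-B(S,R)$. These representatives therefore all avoid $Y_1$ or all avoid $Y_2$, so there are at most $2N/3$ such indices $i$. ∎

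*Proof of Theorem 4, given Theorem 5.* We may assume that $K\ge d$ and $H=\Diamond_h$ with $h\ge1$. Let $H'$ be the disjoint union of $2k+1$ copies of $H$, and take $R$ from Theorem 5 for $H'$, $K$ and $N=2k$. Form $G^*$ by adding to $G$ two sets $A,A'$ of $k$ new vertices each. Join each vertex of $A$ to each vertex of $S$, and each vertex of $A'$ to each vertex of $T$, by a new path of length $R+1$.

Suppose that $G^*$ has a $K$-fat model of $H'$. The model of some copy of $H$ avoids $A\cup A'$, so it lies in $G$ with pendant paths attached. Let $P$ be such a path, attached at $u$. If some sets of this model lie in $P-u$, choose one of them as far from $u$ as possible. Every set meeting it contains its vertex nearest to $u$. This is impossible, since each set in a model of $H$ meets two disjoint other sets. So every set meeting $P$ contains $u$, and deleting the pendant paths leaves a $K$-fat model of $H$ in $G$, a contradiction.

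Thus Theorem 5 applies to $G^*$ and $X=A\cup A'$. If $\kappa_Q(A,A')=k$, we obtain $k$ pairwise $K$-far $A$–$A'$ paths, and each contains an $S$–$T$ path of $G$. Otherwise $k-1$ balls of radius $R$ separate $A$ from $A'$. The trace of each on $G$ lies in a ball of $G$ of radius $R$. A ball avoiding a vertex $u\in S$ meets at most one of the $k$ new paths from $u$ to $A$, and likewise for $T$. So an $S$–$T$ path avoiding the balls would extend to an $A$–$A'$ path avoiding them. ∎

## 5. Proof of Theorem 5

We build $Q$ by raising one connectivity at a time without lowering any other.

**Lemma 5.1.** *There is a function $g$ such that for all $h,n,K$ there is $D\ge K$ with the following property. Let $G$ have no $K$-fat $\Diamond_h$ minor, and let it have a $D$-fat model, rooted at $X$, of a graph $Q$ of size at most $n$. Suppose that $A,A'\subseteq X$ cannot be separated by $\kappa_Q(A,A')$ balls of radius $D$. Then $G$ has a $K$-fat model, rooted at $X$, of a graph $Q'$ of size at most $g(n)$ with $\kappa_{Q'}\ge\kappa_Q$ and $\kappa_{Q'}(A,A')>\kappa_Q(A,A')$.*

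*Proof of Theorem 5, given Lemma 5.1.* Let $H$ be a minor of $\Diamond_h$, and let $I:=N4^N+1$. Put $n_0:=N$ and $n_{i+1}:=g(n_i)$. Put $K_I:=K$, let $K_i$ be the number $D$ for $h,n_i,K_{i+1}$, and let $R:=K_0$. The edgeless graph on $X$ has a $K_0$-fat rooted model. Apply Lemma 5.1 for as long as the conclusion of Theorem 5 fails. Each application increases the sum of all values of $\kappa_Q$. This sum is less than $I$, so the process stops in fewer than $I$ steps. ∎

Here is an outline of the proof of Lemma 5.1. We first contract the branch sets as far as the hypothesis on separators allows. This straightens the model and yields an augmenting walk whose new parts leap over it. Such walks also drive the proofs in [7, 12, 13].

Different leaps may be close to each other, and shortcutting between close leaps, as in [12], need not come to an end here. We therefore record how the augmentation permutes the paths, and we tolerate two close leaps when the permutation between them is trivial. The central step shows that either all other close pairs can be removed, or there is a fat diamond graph. Finally, a stretch with trivial permutation can play the role of one new edge while preserving the old model.

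### 5.1. Frames and chains

A *$\Delta$-frame* in $G$ consists of

- a $\Delta$-fat model $(V_z)$ of a graph $Q$;
- a set $U\subseteq V(G)$ that is $4\Delta$-far from every $V_z$;
- a set of pairwise $\Delta$-far paths of length $4\Delta$, the *stubs*, each of which runs from $U$ to a branch set $V_q$ and is $\Delta$-far from every $V_z$ with $z\ne q$.

The middle vertex $p$ of such a stub is its *port*, and $\theta(p):=q$ is its *foot*. The port divides the stub into an *upper half*, at $U$, and a *lower half*. Let $U_s$ be the union of $B(U,s)$ and all upper halves. The vertices of $U_\Delta$ are *free*. The graph $Q^+$ arises from $Q$ by adding a *new edge* $\theta(p)\theta(p')$ for every two ports $p,p'$ in the same component of $G[U_0]$.

For a subgraph $P\subseteq Q$ and a set $\Phi$ of free vertices, let $[P,\Phi]$ be the union of $\Phi$, the sets $V_z$ with $z$ in $P$, and the lower halves with port in $\Phi$ and foot in $P$.

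**Observation 5.2.** *Let $1\le K\le\Delta$, let $P,P'$ be edge-disjoint, and let $\Phi,\Phi'$ be $K$-far. Then $[P,\Phi]$ and $[P',\Phi']$ are $K$-far, once the sets $V_q$ with $q\in P\cap P'$ are omitted from both unions.*

*Proof.* A free vertex is $2\Delta$-far from every $V_z$. If it is not $\Delta$-far from a lower half, then it lies on the same stub, and the nearest vertex of that lower half is the port. All other pairs are covered by the definition of a frame. ∎

The *height* of a set $\Phi$ of free vertices is the least $s$ with $\Phi\subseteq U_s$. For $r<\Delta-s$ put
$$N_r(\Phi):=B(\Phi,r)\cap U_{s+r}.$$
If $\Phi'\subseteq N_r(\Phi)$, then $N_{r'}(\Phi')\subseteq N_{r+r'}(\Phi)$. Moreover, two vertices of $\Phi$ at distance at most $r$ are joined by a geodesic in $N_r(\Phi)$. Indeed, any geodesic will do if one of them is in $B(U,s)$, and otherwise they lie on the same stub. We always choose geodesics between free vertices in this way.

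A *route* is a sequence $W=w_0\dots w_n$ of free vertices in which every step is either an edge of $G$ or a designated *link* from a port to a port. We write $W[i,j]$ for $w_i\dots w_j$, and we also use $W$ for the set of its vertices.

Fix disjoint directed paths in $Q$, the *rails*, numbered $1,\dots,m$. A route is a *chain* if

- each link $(b,a)$ has both feet on one rail, with $\theta(a)<\theta(b)$, and
- $\theta(b)\le\theta(a')$ whenever $(b,a)$ precedes a link $(b',a')$ on the same rail.

The *span* $\operatorname{sp}(W)$ consists, on each rail, of the smallest subpath containing the feet of the links on that rail. An *$r$-variant* of $W$ is a chain in $N_r(W)$ with the same ends whose span lies in $\operatorname{sp}(W)$.

A chain moves tokens $0,\dots,m$ as follows. Token $0$ starts at $w_0$, and token $j$ starts on rail $j$ at the first vertex of the span. The token on $W$ follows the edges of $W$. When it reaches a link $(b,a)$ on rail $j$, it descends to $\theta(b)$ and waits. The token that was on rail $j$ advances to $\theta(a)$, climbs to $a$ and takes over. Tokens on rails without links do nothing.

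The *state* $\sigma_i$ at $w_i$ is the permutation that sends $0$ to the token at $w_i$, and each $j\ge1$ to the token on rail $j$. So $\sigma_0$ is the identity, and a link on rail $j$ multiplies the state on the right by the transposition $(0\ j)$. We call $\sigma_n$ *the permutation of $W$*. The chain is *$K$-good* if
$$d(w_i,w_j)<K\ \Longrightarrow\ \sigma_i=\sigma_j .$$

The *strand* of a token is the connected set $[P,\Phi]$ given by the rail segments and the vertices $w_i$ that it visits. Different tokens visit disjoint rail segments. Hence, for $K\le\Delta$, the strands of a $K$-good chain are pairwise $K$-far.

Finally, an *$(h,K,r)$-gadget* for $W$ is a $K$-fat model of $\Diamond_h$ inside $[\operatorname{sp}(W),N_r(W)]$ such that

- the branch set of the source contains $V_u$ for the first vertex $u$ of the span on some rail, and
- the branch set of the sink contains $V_v$ for the last vertex $v$ of the span on some rail.

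By Observation 5.2, the model stays $K$-fat if we extend the source backwards from $u$, and the sink forwards from $v$, along these rails.

We shall prove the following two lemmas in Sections 5.3 and 5.4.

**Lemma 5.3.** *For all $n,\Delta$ there is $D\ge\Delta$ with the following property. Let $G$ have a $D$-fat model, rooted at $X$, of a graph $Q$ of size at most $n$. Suppose that $A,A'\subseteq X$ cannot be separated by $\kappa:=\kappa_Q(A,A')$ balls of radius $D$. Then some contraction of $G$ has a $\Delta$-frame, rooted at $X$, whose graph $Q_1$ satisfies:*

1. *$Q_1$ is a subdivision of a graph $Q_0$ of size at most $7n$ with $X\subseteq V(Q_0)$;*
2. *$\kappa_{Q_1}\ge\kappa_Q$ and $\kappa_{Q_1^+}(A,A')>\kappa$.*

**Lemma 5.4.** *For all $m,h,K$ there is $r=r(m,h,K)\ge K$ with the following property. In any $\Delta$-frame, every chain of height less than $\Delta-r$ with links on at most $m$ rails has a $K$-good $r$-variant or an $(h,K,r)$-gadget.*

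### 5.2. Proof of Lemma 5.1

We first show how to cut a route into boundedly many pieces that are far apart.

**Lemma 5.5.** *Let $r_q:=(3^q-1)K$. Let $W$ be a route of height less than $\Delta-r_q$, some of whose links are coloured with $q$ colours. Then there is a route in $N_{r_q}(W)$ with the same ends, whose links form a subsequence of those of $W$, such that:*

1. *deleting at most $q$ coloured links cuts it into pairwise $K$-far routes, its blocks;*
2. *if a block contains coloured links, then it is directly preceded by a deleted link with the same colour as the last of them.*

*Proof.* We use induction on $q$, and may assume that some link is coloured. Let $\gamma$ be the colour of the last coloured link, and let $c:=r_{q-1}+K$. Call an index *reachable* if it can be obtained from $0$ by moves of two kinds:

- from $j$ to $j+1$, if this step is not a link of colour $\gamma$;
- from $j$ to any $j'>j$ with $d(w_j,w_{j'})\le2c$.

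Let $i$ be the largest reachable index. Inserting geodesics gives a route in $N_{2c}(W)$ from $w_0$ to $w_i$ that avoids the colour $\gamma$ and stays within distance $c$ of the reachable vertices. Apply induction to it, noting that $2c+r_{q-1}=r_q$.

If $i=n$, we are done. Otherwise the step after $w_i$ is a link of colour $\gamma$, and $W[i+1,n]$ has distance more than $2c$ from all reachable vertices. Append this link, and append $W[i+1,n]$ as the last block. ∎

*Proof of Lemma 5.1.* Set
$$q:=(7n+1)!,\quad \rho_3:=3^qK,\quad K_2:=2\rho_3+K+1,\quad \rho_2:=r(7n,h,K_2),$$
$$K_1:=K+2\rho_2+2\rho_3,\quad \rho_1:=3^{14n}K_1,\quad \Delta:=\rho_1+\rho_2+\rho_3+1 .$$
Take $D$ and a frame from Lemma 5.3. Since fat models lift along contractions, we may work in the contracted graph. Let $\mathcal P$ be a set of $\kappa$ disjoint $A$–$A'$ paths in $Q_1$. As rails we take the interiors of those subdivided edges of $Q_0$ that lie on $\mathcal P$.

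Choose an augmenting walk in $Q_1^+$ with as few new edges as possible. If it has none, take $Q':=Q_0$. Otherwise its new edges cut it into walks $R_0,\dots,R_k$ in $Q_1$. Minimality has three consequences.

- If $i<j$ and $u\in R_i$, $v\in R_j$ lie on the same rail, then $u\le v$. Otherwise we could walk backwards from $u$ to $v$.
- A vertex of $Q_0$ lies on at most two $R_i$. Otherwise two of them would both arrive at it by an edge of $\mathcal P$, or both not, and we could omit the part between these visits.
- The interior of a subdivided edge not on $\mathcal P$ meets at most one $R_i$.

Replace the new edges by paths in $G[U_0]$, and $R_1,\dots,R_{k-1}$ by links. This gives a route of height $0$ with the following property.

$(*)$ *If two ports have their feet on one rail and belong to different links or ends of the route, then the foot of the earlier one is at most that of the later one.*

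This property survives passing to a subsequence of the links, and replacing a subchain by a variant.

At most $14n$ links come from walks $R_i$ that are not contained in a rail. Give these links distinct colours and apply Lemma 5.5 with $K_1$. The blocks contain no coloured links, so they are chains. As there is no $K$-fat $\Diamond_h$ minor, Lemma 5.4 lets us replace each of them by a $K_2$-good $\rho_2$-variant.

Let $W$ be one of these variants. Colour each link by the state after it, and apply Lemma 5.5 with $K$ to obtain a chain $W'$. Label each vertex of $W'$ with the state of a vertex of $W$ within distance $\rho_3$. Since $W$ is $K_2$-good, the labels are well defined and agree on vertices at distance at most $K$. They also change correctly at links. So the labels are the states of $W'$, and $W'$ is $K$-good. By Lemma 5.5(2), each of its blocks has trivial permutation.

Altogether we have a route that is cut by links into at most $(14n+1)(q+1)$ pairwise $K$-far blocks, each a $K$-good chain with trivial permutation. Let $Q_2$ arise from $Q_1$ by adding, for each block, an edge between the feet of its ends. Each deleted link corresponds to some $R_i$ or to a backward subpath of a rail. These walks, together with $R_0$, $R_k$ and the added edges, form an augmenting walk. Hence $\kappa_{Q_2}\ge\kappa_Q$ and $\kappa_{Q_2}(A,A')>\kappa$.

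By $(*)$, the spans of the blocks are edge-disjoint, and their inner vertices have degree two in $Q_2$ and lie in no other span. Suppress these inner vertices, so that the span of a block on rail $j$ becomes a single edge $uv$. As the permutation of the block is trivial, its strand $j$ runs from $u$ to $v$. We represent $uv$ by this strand, with $V_u$ and $V_v$ omitted from the union. We represent the added edge by strand $0$ together with the lower halves at the two ends of the block. All other vertices and edges keep their sets.

By Observation 5.2 this model is $K$-fat. Suppressing the remaining subdivision vertices gives $Q'$, whose size is bounded in terms of $n$ alone. ∎

### 5.3. Proof of Lemma 5.3

We begin by straightening the model. Edge contraction is also used for a coarse Menger problem in [20].

**Lemma 5.6.** *For all $n,R$ there is $D\ge R$ such that, under the hypotheses of Lemma 5.3, there are a contraction $G'$ of $G$ and a subgraph $F\subseteq G'$ with the following properties.*

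1. *No $\kappa$ balls of radius $R$ separate $A$ from $A'$ in $G'$.*
2. *$F$ is a subdivision of a graph $F^\circ$ of size at most $7n$ with $X\subseteq V(F^\circ)$.*
3. *$d_F(x,y)\le3^nd_{G'}(x,y)$ for all $x,y\in V(F)$ with $d_{G'}(x,y)\le R$.*
4. *The vertices of $X$ are pairwise $R$-far in $G'$. Any two sets $Y,Y'\subseteq X$ are joined in $F$ by $\kappa_Q(Y,Y')$ paths that are pairwise $R$-far in $G'$.*

*Proof.* Set $\rho:=2R+2$, $\tau:=2^{n+2}\rho$, $\ell:=12(n+1)\tau$ and $D:=3\ell$. Delete the loops of $Q$.

For each edge $e=uv$, walk from $V_u$ through $V_e$ until the first vertex at distance $\ell$ from $V_v$, and let $E_e$ be a shortest path from there to $V_v$. Afterwards, add each of these walks to the branch set in which it started. Now the branch sets are pairwise $\ell$-far. The paths $E_e$ have length $\ell$, and they are $\ell$-far from each other and from all non-incident branch sets.

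Contract edges inside branch sets, one at a time, for as long as (1) remains true. Call the result $G'$; from now on distances refer to $G'$. The properties just listed persist, except that the paths $E_e$ may come closer to each other. However, if a vertex of $E_e$ is within distance $s<\ell$ of another path $E_f$, then it is within distance $s$ of $V_q$ for a common end $q$ of $e$ and $f$. In particular, disjoint subgraphs of $Q$ have $\ell$-far images.

Fix $\kappa$ disjoint $A$–$A'$ paths in $Q$, and call their images *tubes*. Let $v$ lie in a branch set with more than one vertex. Contracting an edge at $v$ inside this set would violate (1). So some $\kappa$ balls of radius $R+1$, one of which contains $v$, separate $A$ from $A'$. Each tube meets one of these balls, and no ball meets two tubes. So the balls correspond bijectively to the tubes. It follows that every branch set $V_q$ outside the tubes is a single vertex, which we call $P_q$.

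Now let $V_q$ lie in a tube. The tube enters and leaves $V_q$ at two vertices, each of which is the end of some $E_e$ or a root. Let $P_q$ be a shortest path between them in $G'[B(V_q,\ell/3)]$. We claim that
$$V_q\subseteq B(P_q,2\rho)\quad\text{and}\quad P_q\subseteq B(V_q,4\rho).$$

We may assume that $|V_q|>1$. Let $v\in V_q$, and follow the tube from $A$ to $A'$, using $P_q$ in place of $V_q$. Among the balls for $v$, only the one containing $v$ can meet this walk. So $v$ is within distance $\rho$ of $P_q$ or of one of the adjacent paths $E_e$ of the tube. In the second case it is within distance $2\rho$ of an end of $P_q$. This proves the first inclusion.

For the second, take a path in $V_q$ between the ends of $P_q$, and map its vertices to nearest vertices of $P_q$. Consecutive images are at most $4\rho+1$ apart along $P_q$. So every vertex of $P_q$ is within distance $2\rho$ of an image, and the claim follows.

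Start with $F:=\bigcup_qP_q$. By the claim, $d_F=d$ on pairs at distance at most $\tau$. For each $x\in X$ in turn, add a shortest path from $x$ to $F$. Then $F$ consists of connected graphs $F_q\subseteq B(V_q,\tau)$.

Next we process the edges of $Q$. After $i$ edges, $F$ will consist of connected graphs $F_q\subseteq B(V_q,(2i+1)\tau)$, joined by subpaths of the processed paths $E_f$. Let $e=uv$ be the next edge. The ends of $E_e$ have distance less than $\tau$ from $F$. Every vertex of $E_e$ within distance $\tau$ of $F$ is within distance $(2i+2)\tau$ of $V_u\cup V_v$.

Let $E'$ be the maximal subpath around the middle of $E_e$ that is $\tau$-far from $F$. It has length more than $3\tau$, and its ends have distance exactly $\tau$ from $F$. Add $E'$ to $F$, together with shortest paths from its two ends to $F$. The path near $V_u$ ends in $F_u$ or on some $E_f$ with $f$ incident to $u$. Add it to $F_u$, in the second case together with the part of $E_f$ leading back to $F_u$. Do the same at $v$. This maintains the invariant, and in the end it gives (2) and (4).

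For (3), we show that after $i$ of these at most $n$ steps, counting both roots and edges, we have $d_F(x,y)\le3^id(x,y)$ whenever $d(x,y)\le\tau/2^i$. In step $i$, only two kinds of pairs need attention.

- Let $x$ lie on a new shortest path to $F$, ending in $z$, and let $y$ lie in the old $F$. Then $d(x,z)\le d(x,y)$ and $d(z,y)\le2d(x,y)$, so $d_F(x,y)\le(1+2\cdot3^{i-1})d(x,y)$.
- Let $x$ lie on such a path, starting at an end $z$ of $E'$, and let $y\in E'$. Then $d(x,z)=\tau-d(x,F)\le d(x,y)$, where $F$ is the old graph. So $d_F(x,y)\le3d(x,y)$ in the new one. ∎

*Proof of Lemma 5.3.* Set
$$C:=3^n,\quad t:=10\Delta,\quad \delta:=10Ct,\quad M:=15n,\quad L:=4\delta M,\quad R:=42n(n+1)L+4Ct,$$
and apply Lemma 5.6. The *level* of a vertex of $G'$ is its distance from $F$. For each vertex $v$ of level at most $t$ fix a shortest path to $F$, its *leg*, ending in $\varphi(v)$. A *leap* is a path whose ends $v,v'$ have level $t$ and whose other vertices have level at least $t$. Let $F^*$ arise from $F$ by adding an edge $\varphi(v)\varphi(v')$ for every leap. By (3), each $A$–$A'$ path in $G'$ gives an $A$–$A'$ walk in $F^*$ whose vertices lie within distance $4Ct$ of that path.

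*Choosing few leaps.* Mark a maximal set of edges of $F$ that have $F$-distance at least $L$ from each other and from $V(F^\circ)$. Along each subdivided edge of $F^\circ$, colour the marked edges cyclically with $0,\dots,\kappa$. The *$i$-components* are the components left after deleting the edges of colour $i$ from $F$.

An $i$-component meets each subdivided edge in at most two paths, each of length at most $3L(\kappa+1)$. So its diameter is at most $R-4Ct$. By (1), no $\kappa$ of the $i$-components separate $A$ from $A'$ in $F^*$. By Menger's theorem, there are $\kappa+1$ disjoint $A$–$A'$ paths in the graph obtained from $F^*$ by contracting the $i$-components. Let $\mathcal L_i$ be the set of added edges that they use, and let $\mathcal L:=\bigcup_i\mathcal L_i$. Each $i$-component contains at most two ends of edges of $\mathcal L_i$.

Call the vertices of $F^\circ$ and the ends of the edges of $\mathcal L$ *special*. A connected subgraph of $F$ with fewer than $L$ edges contains at most one marked edge. It therefore contains at most $7n+4(\kappa+1)\le M$ special vertices.

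*The graph $Q_1$.* The special vertices cut $F$ into paths, which we call *short* if their length is at most $3\delta$. The *clusters* are the components of the union of the special vertices and the short paths. By the previous paragraph, a cluster has at most $M$ special vertices. So it has diameter less than $L$ and contains at most one marked edge.

Let $Q_1$ have the clusters as its vertices and the remaining paths as its edges. By (2) and (4), it satisfies the first assertion of the lemma and $\kappa_{Q_1}\ge\kappa_Q$. Any $\kappa$ clusters miss some colour $i$, so they lie in $\kappa$ of the $i$-components, and they do not separate $A$ from $A'$ in $F+\mathcal L_i$. Hence $Q_1+\mathcal L$ has $\kappa+1$ disjoint $A$–$A'$ paths. Keep only the leaps used by these paths, with the legs at their ends. At most two of these legs end in any cluster.

*The frame.* For a cluster $q$, let $V_q$ consist of the vertices within $F$-distance $\delta$ of $q$. For an edge $e$ of $Q_1$, let $V_e$ be the corresponding path without its first and last $\delta$ edges. By (3), this is a $10t$-fat model of $Q_1$, and each cluster $q$ is $10t$-far from every $V_z$ with $z\neq q$.

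Put the leaps into $U$. The *top* of a leg is its part at levels $6\Delta$ to $10\Delta$. We treat each cluster $q$ as follows.

- Suppose $q$ has two legs whose tops are not $\Delta$-far. Add to $U$ both tops, a shortest path between them, and the first leg down to level $5\Delta$. The part of the first leg at levels $\Delta$ to $5\Delta$ becomes a stub, and the rest of it is added to $V_q$.
- Otherwise, the top of each leg at $q$ becomes a stub, and the rest of the leg is added to $V_q$.

Everything used for $q$ lies within distance $2t$ of $q$. Together with the levels, this gives all the distances required of a $\Delta$-frame. Each leap that we kept yields the corresponding new edge of $Q_1^+$, so $\kappa_{Q_1^+}(A,A')>\kappa$. ∎

### 5.4. Proof of Lemma 5.4

We divide the chain into windows, each of which carries a smaller gadget and can be crossed by three good pieces. We then shortcut between close pieces in a bounded number of rounds. If two close vertices with different states remain, they lie on two connected sets that each pass over many windows. The non-trivial permutation between them lets us make these sets cross, much as the tree paths do in the example of [16]. The gadgets beneath them then combine into $\Diamond_h$.

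We use induction on $m+h$. A chain without links is good. If $h=0$ and there is a link, then the span on its rail is a gadget. So $r:=K$ works if $m=0$ or $h=0$. Otherwise set
$$c_s:=4^{8-s}K\quad(0\le s\le7),\qquad c:=c_0,$$
$$\varepsilon:=\max\{r(m-1,h,4c),\,r(m,h-1,4c)\},\qquad \lambda:=200c+10\varepsilon,\qquad r:=3\lambda .$$

Suppose that $W=w_0\dots w_n$ has neither a $K$-good $r$-variant nor an $(h,K,r)$-gadget. We disregard all rails without links of $W$. No subchain has an $(h,K,r)$-gadget either, since we could extend it along the rails. Call a subchain *easy* if it has a $4c$-good $\varepsilon$-variant. By induction, a subchain that is not easy has links on all $m$ rails and has an $(h-1,K,\varepsilon)$-gadget. All free vertices used below lie in $N_r(W)$.

**Step 1: Windows.** An index $i$ is a *stop* if $i=n$ or the step after $w_i$ is a link. Put $f_0:=e_1:=0$. Given $e_k$, let $f_k$ be the first stop such that $W[e_k,f_k]$ is not easy, and let $e_{k+1}$ be the largest index with $d(w_{e_{k+1}},W[0,f_k])\le2\lambda$. If there is no such stop, put $\nu:=k$ and $f_\nu:=n$, and finish.

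The *windows* are the subchains $\Omega_k:=W[f_{k-1},f_k]$. For $k<\nu$ we have $f_{k-1}\le e_k<f_k$, so $\Omega_k$ has links on all rails and a subchain with an $(h-1,K,\varepsilon)$-gadget. Consequently:

(A) *Non-consecutive windows have distance more than $2\lambda$ and disjoint spans.*

**Step 2: Pieces.** For $k<\nu$ choose $i_k\le f_k$ with $d(w_{i_k},w_{e_{k+1}})\le2\lambda$. If $k\ge2$, then $i_k>f_{k-1}$ by the maximality of $e_k$. We construct a chain from $w_{e_k}$ to $w_{i_k}$.

If $i_k\ge e_k$, take $W[e_k,i_k]$. If it has a link, then its part before the last link is easy, and we replace that part by a $4c$-good $\varepsilon$-variant.

If $i_k<e_k$, let $(b,a)$ be the last link before $w_{i_k}$. It lies in $\Omega_k$, because $f_{k-1}$ is a stop. Let $(b',a')$ be the first link after $w_{e_k}$ on the same rail. The part of $W$ from $w_{e_k}$ to $b'$ is easy and has no link on this rail. Take a $4c$-good $\varepsilon$-variant of it, then the link $(b',a)$, and then the part of $W$ from $a$ to $w_{i_k}$.

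In both cases, continue along a geodesic to $w_{e_{k+1}}$. The resulting chain has its span in $\operatorname{sp}(\Omega_k)$. It consists of at most three $4c$-good *pieces of window $k$*: a variant, a single link, and a walk without links. Window $\nu$ has one piece, a $4c$-good $\varepsilon$-variant of $W[e_\nu,n]$.

Let $\Pi_1,\dots,\Pi_M$ be all the pieces in order. Their concatenation is a $2\lambda$-variant of $W$, and the ports of its links are within distance $\varepsilon$ of $W$. A piece of window $k$ lies within distance $\lambda$ of $\Omega_k\cup\Omega_{k+1}$. So (A) gives:

(B) *A piece of window $k$ has distance more than $\lambda$ from $\Omega_j$ unless $k-1\le j\le k+2$.*

**Step 3: Cores and connectors.** Put $k_1:=1$ and $y_1:=w_0$. Given $k_i<M$ and a position $y_i$ on $\Pi_{k_i}$, let $k_{i+1}$ be the largest index such that $\Pi_{k_{i+1}}$ is within distance $c$ of the part of $\Pi_{k_i}$ from $y_i$ onwards. Then $k_{i+1}>k_i$. Let $x_i$ be the first position on that part within distance $c$ of $\Pi_{k_{i+1}}$.

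The $i$th *connector* is a shortest path from $x_i$ to $\Pi_{k_{i+1}}$, ending at $y_{i+1}$. The $i$th *core* $C_i$ is the part of $\Pi_{k_i}$ from $y_i$ up to, but not including, $x_i$. It may be empty. When $k_i=M$, the last core runs from $y_i$ to $w_n$ inclusive.

The core $C_i$ has distance more than $c$ from every $\Pi_{k_j}$ with $j>i$. So does $x_i$ for $j>i+1$. Hence distinct cores have distance more than $c$. Moreover, if the $i$th connector is within distance $c/2$ of $C_l$, then one of its ends is within distance $c$ of $C_l$. In that case $l\in\{i,i+1\}$, or $l=i+2$ and $C_{i+1}$ is empty.

Call a core *low* if it has a vertex within distance $\lambda/2$ of $W$, and *high* otherwise. The cores and connectors form a chain, and each of its links starts in a low core. Its maximal stretches of connectors and high cores are the *$0$-joints*. They are connected sets in $G$. The *entry* and *exit* of a $0$-joint are its first and last vertex.

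(C) *If a vertex $w$ of a low core $C_l$ is within distance $c/2$ of a $0$-joint, then this joint directly precedes or follows $C_l$, and it has the same state as $w$.*

The first assertion follows from the list of possible values of $l$ above. That list also shows that $w$ is within distance $3c$ of $y_l$ or $x_l$, respectively. So the second assertion holds because $\Pi_{k_l}$ is $4c$-good.

**Step 4: Merging joints.** For $s=1,\dots,7$ we form the *$s$-joints* from the $(s-1)$-joints, going from left to right. Consider the graph on the unprocessed $(s-1)$-joints in which two are adjacent if their distance is at most $c_s$. Take the component containing the first of them. Its elements are the *members* of a new $s$-joint, which is their union together with a shortest path between any two adjacent members.

The entry of the new joint is that of its first member, and its exit is that of its last member. All $(s-1)$-joints up to the last member now count as processed. In the chain, we replace everything from the entry to the exit by a path in the new joint.

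The *parts* of an $s$-joint are the $0$-joints from which it was built. The joint lies within distance $c/6$ of their union. Members of different $s$-joints have distance more than $c_s$.

Call an $s$-joint *active* if it has at least two members. An inactive $s$-joint has distance more than $c_s/2$ from every other $s$-joint. So all members of an active $(s+1)$-joint are active, and an active $s$-joint has at least $2^s$ parts.

The final chain is an $r$-variant of $W$, so it is not $K$-good. By Step 3 and (C), no offending pair of positions involves a low core. So there are $7$-joints $Y$ before $Z$ that have different states and are not $K$-far. Choose them with as few $7$-joints between them as possible. Both are active, since $c_7/2\ge K$.

Let $\Gamma$ be the part of the final chain from the exit of $Y$ to the entry of $Z$, and let $\sigma\ne\mathrm{id}$ be its permutation. From (C) and the choice of $Y$ and $Z$ we obtain:

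(D) *$\Gamma$ is $K$-good. A vertex of $\Gamma$ that is not $K$-far from $Y$ lies on its strand $0$. One that is not $K$-far from $Z$ lies on its strand $\sigma(0)$.*

**Step 5: Long joints.** Call an active $6$-joint *long*. A long joint $J$ contains at least $64$ connectors. Let $\alpha(J)$ and $\beta(J)$ be the windows whose pieces carry its entry and its exit. Distinct connectors start on distinct pieces, so
$$\beta(J)\ge\alpha(J)+21 .$$

(E) *A long joint has distance more than $\lambda/4$ from $W$.*

Suppose that $J$ is within distance $\lambda/4$ of $\Omega_j$. The connectors and non-empty high cores in its parts form a connected graph if we join those at distance at most $c$. One of them is within distance $\lambda/4+c$ of $\Omega_j$. Since $\lambda/4+26c<\lambda/2$, this element and all those at most $12$ steps from it are connectors, and they start within distance $\lambda$ of $\Omega_j$. There are at least $13$ of them. But by (B), only $12$ pieces can come within distance $\lambda$ of $\Omega_j$. This proves (E).

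In particular, a long joint is preceded and followed by a low core from Step 3. From the entry of $J$, walk backwards through that core until the first vertex within distance $\lambda/2$ of $W$, and then take a shortest path to $W$. This walk uses no link. Its vertices in the core, together with the shortest path, form the *entry ramp* of $J$. The *exit ramp* is defined in the same way, walking forwards from the exit. By (B):

(F) *The entry ramp of $J$ ends in a window $\Omega_j$ with $\alpha(J)-1\le j\le\alpha(J)+2$, and it has distance more than $\lambda/2$ from all windows outside this range. The same holds for the exit ramp and $\beta(J)$.*

Let $Y_1,Y_2$ be the first and last member of $Y$, and let $Z_1,Z_2$ be those of $Z$. These four joints are long. The *left ramps* are the two ramps of $Y_1$ and the entry ramp of $Y_2$. The *right ramps* are the exit ramp of $Z_1$ and the two ramps of $Z_2$.

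(G) *$Y_1\cup Y_2$ is $K$-far from $Z_1\cup Z_2$. The left ramps are $K$-far from $\Gamma$, from $Z$ and from the right ramps. The right ramps are $K$-far from $\Gamma$ and from $Y$.*

The first assertion holds because members of different $7$-joints are $c_7$-far. For the vertices of ramps that lie in cores, we use (C) and the distance between cores. The remaining vertices of the left ramps are within distance $\lambda/2$ of windows of index at most $\alpha(Y_2)+2$. On the other hand, $\Gamma$, $Z$ and the cores of the right ramps lie within distance $c$ of pieces of windows of index at least $\beta(Y_2)$. So (B) applies to these sets, and (A) applies to the rest of the right ramps. The argument for the right ramps is symmetric.

The same use of (B) gives:

(H) *The links of $\Gamma$ come from the windows $\beta(Y_2),\dots,\alpha(Z_1)$. The chain $\Gamma$ has distance more than $\lambda-c$ from $\Omega_j$ unless $\beta(Y_2)-1\le j\le\alpha(Z_1)+2$.*

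**Step 6: Two crossing sets.** The *body* of a subchain $W'$ of $W$ is the connected set $[\operatorname{sp}(W'),W']$. Write $\langle i,j\rangle$ for the body of $\Omega_i\cup\dots\cup\Omega_j$, and $\langle i\rangle$ for $\langle i,i\rangle$. Put
$$(J,J'):=\begin{cases}(Y_2,Z_1)&\text{if }\sigma(0)\ne0,\\ (Y_1,Z_2)&\text{if }\sigma(0)=0.\end{cases}$$
We construct connected sets
$$S\supseteq\langle1,\alpha(J)+2\rangle\cup\langle\alpha(J')+4\rangle\quad\text{and}\quad T\supseteq\langle\beta(J)-3\rangle\cup\langle\beta(J')-1,\nu\rangle$$
by joining the two bodies in each as follows.

*Case 1: $\sigma(0)\neq0$.* Strand $0$ of $\Gamma$ runs from the exit of $J$ to rail $\sigma^{-1}(0)$. Strand $\sigma(0)$ runs from rail $\sigma(0)$ to the entry of $J'$.

- The set $S$ takes the entry ramp of $J$, then $J$, then strand $0$, and then follows rail $\sigma^{-1}(0)$ to its second body.
- The set $T$ follows rail $\sigma(0)$ from its first body to the span of $\Gamma$. It then takes strand $\sigma(0)$, then $J'$, and then the exit ramp of $J'$.

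*Case 2: $\sigma(0)=0$.* Let the exit ramp of $J$ end at $w_i$, and let the entry ramp of $J'$ end at $w_{i'}$. Let $<_1$ order the rails by the time of their first link in $W$ after $w_i$. Let $<_2$ order them by the time of their last link in $W$ before $w_{i'}$.

There are rails $j<_1j'$ and $l<_2l'$ such that $(l,l')$ is $(j,j')$ or $(\sigma^{-1}(j),\sigma^{-1}(j'))$. Indeed, the first option is available unless $<_2$ is the reverse of $<_1$. In that case the second is available, because the non-trivial permutation $\sigma^{-1}$ of the rails has an inversion.

We can therefore pass the span of $\Gamma$ from rail $j$ to rail $l$, and disjointly from rail $j'$ to rail $l'$. For the first option we stay on the rails. For the second we use the strands $j$ and $j'$ of $\Gamma$, except that we stay on a rail that carries no link of $\Gamma$.

- The set $S$ takes $J$ with both its ramps, and then the body of $W$ from $w_i$ up to and including the next link on rail $j$. It continues along rail $j$, passes to rail $l$, and follows that rail to its second body.
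- The set $T$ follows rail $j'$ from its first body, passes to rail $l'$, and follows that rail to its last link before $w_{i'}$. It then takes the body of $W$ from this link to $w_{i'}$, and $J'$ with both its ramps.

The additional body in $S$ avoids rail $j'$ and lies in the windows $\beta(J)-1,\dots,\beta(J)+3$. The one in $T$ avoids rail $l$ and lies in the windows $\alpha(J')-2,\dots,\alpha(J')+2$.

In both cases $S$ and $T$ use disjoint parts of the rails. Their free vertices are $K$-far by (A) and (D)–(H). So $S$ and $T$ are $K$-far by Observation 5.2.

**Step 7: The gadget.** Neither $S$ nor $T$ uses the rails strictly between $\langle1,\alpha(J)+2\rangle$ and $\langle\beta(J)-3\rangle$, or strictly between $\langle\alpha(J')+4\rangle$ and $\langle\beta(J')-1,\nu\rangle$. Each of these two ranges has $S$ on its left and $T$ on its right, and both sets meet every rail there.

Let $a\in\{\alpha(J),\alpha(J')\}$. The windows $a+6,\dots,a+10$ lie in the corresponding range. By (A), (E), (F) and (H), they have distance more than $\lambda/4\ge\varepsilon+K$ from the free vertices of $S\cup T$.

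Take the $(h-1,K,\varepsilon)$-gadgets in the windows $a+6$ and $a+10$. Extend their terminals along the rails so that the source of the first joins $S$, the sink of the second joins $T$, and the other two terminals join $\langle a+8\rangle$. This places two copies of $\Diamond_{h-1}$ in series between $S$ and $T$.

Doing this for both values of $a$ gives a model of $\Diamond_h$ in $[\operatorname{sp}(W),N_r(W)]$. It is $K$-fat by (A) and Observation 5.2. Its source contains $S$, and hence the beginning of the span on every rail. Its sink contains $T$, and hence the end of the span on every rail. So it is an $(h,K,r)$-gadget for $W$, a contradiction. ∎
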